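\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LE}{\mathrm{LE}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf\large A short proof of the convergence of three-dimensional\\
loop-erased random walk in the natural parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Shiraishi showed that loop-erased random walk on $\Z^3$, parametrized by its
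renormalized length, has a scaling limit in the uniform topology. We give a short proof of
this theorem. Their analysis of two-point crossing events is replaced by a law of large
numbers for local functions of the path, which holds uniformly in the range of the function.
At a well-chosen scale the running average of such a function is nearly constant along the
path, and the constant is deterministic because the branches of the uniform spanning tree merge.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Introduction and main results}

Loop-erased random walk (LERW), introduced by Lawler \cite{Law80}, is the simple path that
remains when the loops of a simple random walk (SRW) are removed in the order of their creation.
One can ask for its scaling limit in two senses: as a set, or as a curve run at a constant
number of lattice steps per unit time. The second is called convergence in the
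\textbf{natural parametrization}. To pass from the first to the second, one has to show that
the macroscopic shape of the path determines its number of steps.

In the plane this was done by Lawler and Viklund \cite{LV}, with the help of SLE. In three
dimensions, Kozma \cite{Koz} proved convergence as a set, and Sapozhnikov and Shiraishi
\cite{SS} showed that the limit is a simple curve. A characterization of this limit, and its
universality, were recently obtained in \cite{CCLS}. The number of steps needed to reach
distance $N$ has order $N^\beta$, where $\beta\in(1,5/3]$ is the growth exponent
\cite{S,Escape}. Building on \cite{Koz,SS,S,Escape}, Li and Shiraishi \cite{LS} proved
convergence in the natural parametrization. The aim of this article is to give a simpler proof
of their theorems.

\medskip

Let $S$ be SRW on $\Z^3$ started at $0$, and let $\D$ be the open unit ball of $\R^3$. For
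\emph{real} $N\ge1$, let $T_N$ be the exit time of $S$ from $N\D$, and set
\[
\gamma_N=\LE(S[0,T_N]),\qquad \gamma=\LE(S[0,\infty)),
\]
where $\LE$ is chronological loop erasure. (The mesh $2^{-n}$ in \cite{LS} corresponds to
$N=2^n$.) Write $M_N$ for the number of steps of $\gamma_N$, and define
\[
\cK_N=N^{-1}\gamma_N,\quad \mu_N=N^{-\beta}\sum_{x\in\gamma_N}\delta_{x/N},\quad
\eta_N(t)=N^{-1}\gamma_N(N^\beta t),\quad \eta_N^\infty(t)=N^{-1}\gamma(N^\beta t).
\]
The curves are interpolated linearly. In the first three definitions we drop the last vertex
of $\gamma_N$, so that these objects live in $\overline\D$. Compact sets carry the Hausdorff
metric and finite measures the weak topology. For curves with finite durations $t_1,t_2$, and
for curves defined on $[0,\infty)$, we use respectively
\[
\rho(\zeta_1,\zeta_2)=|t_1-t_2|+\max_{0\le s\le1}|\zeta_1(st_1)-\zeta_2(st_2)|,\qquad
\chi(\zeta_1,\zeta_2)=\sum_{k\ge1}2^{-k}\max_{t\le k}\big(|\zeta_1(t)-\zeta_2(t)|\wedge1\big).
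\]

\begin{thm}\label{t:measure}
As $N\to\infty$, the pair $(\cK_N,\mu_N)$ converges in law to a pair $(\cK,\mu)$ in which $\mu$
is a measurable function of $\cK$.
\end{thm}

For $x\in\cK$, let $\cK_x$ be the subarc of the simple curve $\cK$ that joins $0$ to $x$.

\begin{thm}\label{t:support}
Almost surely, $\mu$ has support $\cK$ and $x\mapsto\mu(\cK_x)$ is a homeomorphism from $\cK$
onto $[0,\mu(\cK)]$.
\end{thm}

Let $\eta$ be the inverse of this homeomorphism. The main theorem is the following.

\begin{thm}\label{t:main}
As $N\to\infty$, $\eta_N$ converges in law to $\eta$ for the metric $\rho$.
\end{thm}

\begin{thm}\label{t:infinite}
As $N\to\infty$, $\eta^\infty_N$ converges in law, for the metric $\chi$, to a continuous curve
$\eta^\infty$ that tends to infinity.
\end{thm}

In \cite{LS} time is measured in units of $f_N=N^3P(\widehat x_N\in\gamma_N)$, where
$\widehat x_N$ is a lattice point nearest to $(N/2,0,0)$. The two normalizations are equivalent.

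\begin{thm}\label{t:factor}
The ratio $f_N/N^\beta$ has a limit in $(0,\infty)$. Hence Theorems
\ref{t:measure}--\ref{t:infinite} also hold with $f_N$ in place of $N^\beta$.
\end{thm}

\begin{rem}
1) With the normalization $f_N$, Theorems \ref{t:measure}--\ref{t:infinite} are
\cite[Theorems 1.1--1.4]{LS}. The normalization $N^\beta$ along all real $N$, and Theorem
\ref{t:factor}, are due to Hern\'andez-Torres, Li and Shiraishi \cite{HLS}. They also identified
$\mu$ with a multiple of the Minkowski content of $\cK$, using the two-point estimates of
\cite{LS}. What is new here is the proof, which uses no result of \cite{LS} or \cite{HLS}.

2) The estimates on three-dimensional LERW that we quote are listed in Section \ref{s:known}.
They come from \cite{Koz,SS,S,Escape}, on which \cite{LS} also rests. Some of them were proved
with separation lemmas and couplings of non-intersecting walks. We use only their statements,
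and our argument needs no such lemma or coupling, and no two-point estimate.

3) Unlike the $L^2$-estimate of \cite{LS}, our approximation of $\mu_N$ comes without a rate.
\end{rem}

\subsection{Some words about the proof}

As in \cite{LS}, and before that in the work of Garban, Pete and Schramm \cite{GPS} on
percolation, we compare the number of steps with a measurement of the path at a mesoscopic scale
$r$, where $1\ll r\ll N$. In \cite{LS} this is done by a sharp second moment computation, which
requires decoupling the path near two distant cubes.

We use an ergodic theorem. Let $\theta_i\gamma$ be the future of $\gamma$ seen from $\gamma(i)$,
and let $h$ be \emph{any} function with values in $[0,1]$ that looks at a path only up to its
last visit to $r\D$. The key estimate (Proposition \ref{p:lln}) says that for some constant $m$
and every test function $\phi$,
\begin{equation}\label{KEY}
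E\Big|\sum_{i\ge0}\phi(\gamma(i)/N)\big(h(\theta_i\gamma)-m\big)\Big|=o(N^\beta)
\qquad\text{as }N/r\to\infty,
\end{equation}
uniformly in $h$. For a suitable $h$, this says that the volume of the $r$-neighbourhood of
$\gamma$ is proportional to the number of steps. There are three ideas behind \eqref{KEY}.

\begin{itemize}
\item A local pattern is rare along a very long LERW if and only if it is rare along a LERW of
about its own size (Proposition \ref{p:rare}). Only first moments are involved, and constant
factors may be lost.
\item By the parallelogram law, the running averages of a bounded sequence cannot fluctuate on
every scale. So there is a scale $R$, with $r\ll R\ll N$, on which fluctuations of the running
average of $h$ are rare. By the first point, this average is nearly constant along the initial
part of $\gamma$, up to any fixed multiple of $R$.
\item Two branches of the uniform spanning tree, started a large multiple of $R$ apart, begin
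almost independently and later merge. Their constants are thus almost independent and almost
equal, hence almost deterministic. The first point carries this back to scale $N$.
\end{itemize}

The first point is in the spirit of Kesten's pattern theorem \cite{Kes}. The second is the energy
increment argument familiar from finitary proofs of the mean ergodic theorem; see e.g.\
\cite{Tao}. In high dimensions, laws of large numbers along LERW have been derived from the
ergodicity of the two-sided walk \cite{Law80,Mar}. That walk also exists in three dimensions
\cite{Law20}, but we do not use it: the issue in \eqref{KEY} is uniformity in $h$ and $r$.

The article is organized as follows. Section \ref{s:notation} fixes notation and Section
\ref{s:lerw} collects facts about LERW. Rare patterns are studied in Section \ref{s:prelim}, and
\eqref{KEY} is proved in Section \ref{s:key}. Section \ref{s:approx} applies it to the occupation
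measure. Theorems \ref{t:measure}--\ref{t:infinite} are proved in Section \ref{s:conv}, and
Theorem \ref{t:factor} in Section \ref{s:factor}.

\section{Notation and background}\label{s:notation}

For $x\in\R^3$ let $B(x,R)=\{y\in\Z^3:|y-x|<R\}$ and $B(R)=B(0,R)$. In particular $B(1)=\{0\}$.
Paths are nearest-neighbour paths that are finite or tend to infinity. We identify a path with
its set of vertices when convenient. For a path $\omega$ we write
\[
\xi_R=\min\{i:\omega(i)\notin B(R)\},\quad \sigma_R=\max\{i:\omega(i)\in B(R)\},\quad
\omega^R=\omega[\sigma_R,\infty),\quad \theta_i\omega=\omega(i+\cdot)-\omega(i).
\]
If no path is specified, $\xi_R$ and $\sigma_R$ refer to $\gamma$. For random walks the exit time
is denoted by $T_R$. Note that $\gamma^1=\gamma$. A function or event on simple paths from $0$ is
\textbf{$R$-local} if it depends only on $\omega[0,\sigma_R]$. A \textbf{test function} is a
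nonnegative Lipschitz function with compact support in $\D$.

Constants $c,C\in(0,\infty)$ are universal unless stated otherwise, and may change from line to
line. We write $a\asymp b$ if $cb\le a\le Cb$. Under $P^z$ the walk $S$ starts at $z$. We let
$G_U(z,y)$ be its expected number of visits to $y$ before the first \emph{positive} time at which
it is outside $U$. For $z\in U$ this is the usual Green's function.

We use standard facts on SRW from \cite{LL} freely: the Harnack inequality and difference
estimates for harmonic functions, Green's function bounds in balls, gambler's ruin estimates in
annuli, and the bound $P^z(S\text{ hits }B(R))\le CR/|z|$.

\section{Loop-erased random walk}\label{s:lerw}

\subsection{Known results}\label{s:known}

The following results are used without proof. Throughout, $\beta\in(1,5/3]$.

\begin{itemize}
\item[\bf(A)] \emph{Escape probabilities} (\cite[Proposition 6.7]{S},
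\cite[Corollary 1.3]{Escape}). If $S'$ is an independent SRW from $0$, then
\[
P\big(S'[1,T_N]\cap\gamma_N=\emptyset\big)\asymp
P\big(S'[1,T_N]\cap\gamma[0,\xi_N]=\emptyset\big)\asymp N^{\beta-2}.
\]

\item[\bf(B)] \emph{Length} (\cite[Theorems 1.4 and 8.12]{S}, \cite[Corollary 1.3]{Escape}; see
also the summary in \cite[Section 2.5.3]{Holder}). For $X=M_N$ or $X=\xi_N$, and $t\ge1$,
\[
P\big(X/N^\beta\notin[1/t,t]\big)\le Ce^{-c\sqrt t}.
\]

\item[\bf(C)] \emph{One-point function} (\cite[Proposition 8.2]{S} with (A), and
\cite[Theorem 1.1]{Escape}). For $x\in B(N)\setminus\{0\}$ and $d=|x|\wedge\dist(x,B(N)^c)$,
\[
P(x\in\gamma_N)\le C\,G_{B(N)}(0,x)\,d^{\beta-2}\le C|x|^{\beta-3}.
\]
If $x\in\D\setminus\{0\}$ and $x_N$ is a lattice point nearest to $Nx$, then
$N^{3-\beta}P(x_N\in\gamma_N)$ has a positive limit along $N=2^n$, $n\in\mathbb N$.

\item[\bf(D)] \emph{Hittability} (\cite[Theorem 3.1]{SS}). Let $\epsilon\in(0,1)$. With
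probability at least $1-C\epsilon$, the path $\gamma_N$ has the following property. For every
$y\in B(N)$ with $\dist(y,\gamma_N)\le\epsilon^2N$, an independent SRW from $y$, stopped on
leaving $B(y,\sqrt\epsilon N)$, misses $\gamma_N$ with probability at most $\epsilon^c$.

\item[\bf(E)] \emph{No quasi-loops} (\cite[Theorem 6.1]{SS}). Let $\epsilon>0$. The probability
that $\gamma_N$ has a subarc of diameter at least $\epsilon N$ whose endpoints are within distance
$\delta N$ tends to $0$ as $\delta\to0$, uniformly in $N$.

\item[\bf(F)] \emph{Convergence of the trace} (\cite[Theorem 6 and Section 6.1]{Koz}; see
\cite[Theorem A$'$]{CCLS} for another proof). There is a random compact set $\cK$ such that, for
every $\lambda>0$, $\cK_N\to\cK$ in law along $N=\lambda2^n$, $n\in\mathbb N$.
\end{itemize}

Letting $N\to\infty$ in the bound in (C) and summing over $x$ gives
\begin{equation}\label{e:mass}
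E\,|\gamma\cap B(N)|\le CN^\beta .
\end{equation}

\subsection{Stability of loop erasure}

\begin{lem}\label{l:stable}
Let $U_1\subset U_2\subset U_3$ be finite sets. Consider two paths that start in $U_1$ and
coincide until they leave $U_3$. If neither visits $U_2$ after leaving $U_3$, their loop erasures
coincide until they leave $U_2$. If moreover neither visits $U_1$ after leaving $U_2$, their loop
erasures coincide up to their last visits to $U_1$. Consequently:
\begin{itemize}
\item[\rm(i)] $\gamma$ and $\gamma_N$ coincide up to their last visits to $B(R)$, except with
probability $C\sqrt{R/N}$;
\item[\rm(ii)] if $t<1$ and $F$ is $tN$-local, then
$P(\gamma_N\in F)\le C_t\,(P(\gamma\in F)+1/N)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
The loop erasure of the common part survives up to and including the first of its points that is
visited again, and such a point lies outside $U_2$. The second claim follows because a loop
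erasure visits its points in chronological order.

For (i), use the balls of radii $R$, $\sqrt{RN}$ and $N$. For (ii), use the radii $tN$,
$(1-\delta)N$ and $N$, where $1/N\le\delta<1-t$. With probability at least $1-C_t\delta$, the walk
$S$ avoids $B(tN)$ between $T_{(1-\delta)N}$ and $T_N$. Given $S[0,T_N]$, it never returns to
$B((1-\delta)N)$ with probability at least $c\delta$. Hence
$P(\gamma\in F)\ge c\delta\,(P(\gamma_N\in F)-C_t\delta)$, and we optimize over $\delta$.
\end{proof}

\subsection{Wilson's algorithm and decoupling}

Let $\alpha\subset U$ be a simple path of $k$ steps from $0$ to a point $\alpha_*$. Set
$w_U(\alpha)=6^{-k}e^{\Lambda}$, where $\Lambda$ is the random walk loop measure of the loops in
$U$ that meet $\alpha$. Let $\tau_U\le\infty$ be the exit time from $U$, and let $\oplus$ denote
concatenation. For any set $F$ of paths,
\begin{equation}\label{e:weight}
P\big(\LE(S[0,\tau_U])\in\alpha\oplus F\big)
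=w_U(\alpha)\,P^{\alpha_*}\big(S[1,\tau_U]\cap\alpha=\emptyset,\ \LE(S[0,\tau_U])\in F\big);
\end{equation}
see \cite[Chapters 9 and 11]{LL}. This formula contains the domain Markov property.

Fix a large universal constant $L_0$. If $R\ge1$, $\alpha\subset B(2R)$ and
$B(L_0R/2)\subset U\subset U'$, then
\begin{equation}\label{e:loops}
1\le \frac{w_{U'}(\alpha)}{w_U(\alpha)}\le e^{Cq},\qquad
q=\sup_{z\in U'\setminus U}P^z\big(S\text{ hits }B(4R)\text{ before }\tau_{U'}\big)\le\frac C{L_0}.
\end{equation}
Indeed, for $y,y'\in B(2R)$ let $Q(y,y')$ be the probability that a walk from $y$ leaves $U$ and
then first re-enters $B(2R)$ at $y'$, all before $\tau_{U'}$. The loops in $U'$ that meet both
$B(2R)$ and $U^c$ have measure $\sum_{k\ge1}k^{-1}\mathrm{tr}\,Q^k$. By the Harnack inequality on
the boundary of $B(4R)$, we have $Q(y,y')\le Cq\,\pi(y')$ for some probability measure $\pi$. So
$\mathrm{tr}\,Q^k\le(Cq)^k$, which gives \eqref{e:loops}.

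Let $\Gamma_u$ be the path from $u$ to infinity in the wired uniform spanning forest of $\Z^3$.
It has the law of $u+\gamma$, and we take $\Gamma_0=\gamma$. By Wilson's algorithm
(\cite{Wil}, \cite[Theorem 5.1]{BLPS}), we may sample $\Gamma_u$ given $\Gamma_v$ as follows: run
a SRW from $u$ until it hits $\Gamma_v$, erase its loops, and continue along $\Gamma_v$. Put
\[
H_\omega(u)=P^u\big(S\text{ hits }\omega,\text{ and does so first at }\omega(0)\big).
\]
Starting the algorithm at $v=\omega(0)$ shows that, on paths with
$\omega\cap B(R)=\{\omega(0)\}$,
\begin{equation}\label{e:wilson}
P(\Gamma_u^R\in d\omega)=H_\omega(u)\,P(\Gamma_{\omega(0)}\in d\omega).
\end{equation}
It also shows that, given $\Gamma^R_u=\omega$, the earlier part of $\Gamma_u$ is the loop erasure
of a SRW conditioned to hit $\omega$ first at $\omega(0)$. This yields the following version of
Masson's decoupling estimate \cite[Proposition 4.6]{Mas}.

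\begin{lem}\label{l:decouple}
Let $R,L\ge1$ and $R'\ge L_0LR$. Then, almost surely,
\begin{itemize}
\item[\rm(i)] $P(\gamma[0,\xi_{LR}]=\alpha\mid\gamma^{R'})\asymp P(\gamma[0,\xi_{LR}]=\alpha)$ for
every $\alpha$;
\item[\rm(ii)] $P(\sigma_R>\xi_{LR}\mid\gamma[0,\xi_R],\gamma^{R'})\le C/L$;
\item[\rm(iii)] $P(\gamma\cap V\ne\emptyset\mid\gamma^{R'})\le C\,P(S\text{ hits }V)$ for every
$V\subset B(R'/2)$.
\end{itemize}
\end{lem}

\begin{proof}
Condition on $\gamma^{R'}=\omega$. The conditioned walk $X$ is the Doob transform of $S$ by
$H_\omega$. This function is positive and harmonic in $B(R'-1)$, so it is comparable to
$H_\omega(0)$ in $B(2R'/3)$. Therefore
\begin{equation}\label{e:doob}
P^z(X\text{ hits }V)\le C\,P^z(S\text{ hits }V)\qquad\text{for }z\in B(2R'/3),\ V\subset B(R'/2).
\end{equation}
This proves (iii).

For (ii) we may take $L$ large. Given also $\gamma[0,\xi_R]$, the path continues as the loop
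erasure of $X$ conditioned to avoid $\gamma[0,\xi_R]\subset B(2R)$. From a point of exit from
$B(LR)$, the walk $X$ hits $B(2R)$ with probability at most $C/L\le1/2$, by \eqref{e:doob}. The
conditioning at most doubles this probability.

By \eqref{e:weight}, the left side of (i) equals
\[
w_{\omega^c}(\alpha)\,H_\omega(0)^{-1}\,
P^{\alpha_*}\big(S[1,\infty)\text{ hits }\omega\cup\alpha\text{ first at }\omega(0)\big).
\]
Apply the Markov property at $T_{R'/2}$. From there, both $X$ and $S$ avoid $\alpha$ with
probability at least $1/2$. In view of \eqref{e:loops}, both sides of (i) are thus comparable to
$w_{\Z^3}(\alpha)P^{\alpha_*}(S[1,T_{R'/2}]\cap\alpha=\emptyset)$.
\end{proof}

By (ii) and (B),
\begin{equation}\label{e:sigma}
\text{the variables $\sigma_R/R^\beta$, $R\ge1$, are tight.}
\end{equation}

\subsection{Equicontinuity}

Apply (D) to $\gamma_{N/\sqrt\delta}$ with $\epsilon=\delta^3$, and use Lemma \ref{l:stable}(i).
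We find that if $y\in B(3N)$ is a $\gamma$-measurable point with $\dist(y,\gamma)\le\delta^6N$,
then
\begin{equation}\label{e:hit}
P\big(\text{a SRW from $y$ leaves $B(y,2\delta N)$ before hitting $\gamma$}\big)\le C\delta^c .
\end{equation}
The next lemma is a qualitative form of \cite[Proposition 3.7]{Holder}, and its proof is a
shortened form of the net argument given there.

\begin{lem}\label{l:equi}
For every $\epsilon\in(0,1]$,
\[
\lim_{\delta\to0}\ \sup_{N\ge1}\ P\big(\exists\, i<j:\ \gamma(i)\in B(N),\ j-i\le\delta N^\beta,\
|\gamma(j)-\gamma(i)|\ge\epsilon N\big)=0 .
\]
\end{lem}

\begin{proof}
The event is empty unless $\delta N^\beta\ge\epsilon N$, so we may assume that $\delta N$ is large.
By (E) and Lemma \ref{l:stable}(i), we can fix $\epsilon'>0$ so that, outside an event of
arbitrarily small probability, any two points of $\gamma\cap B(3N)$ within distance $\epsilon'N$
bound an arc of diameter less than $\epsilon N/3$.

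Suppose that this holds and that $i,j$ exist. Some $z\in\gamma[i,j]\cap B(2N)$ is at distance at
least $\epsilon N/3$ from both $\gamma(i)$ and $\gamma(j)$. All visits to $B(z,\epsilon'N)$ then
occur strictly between $i$ and $j$, so there are at most $\delta N^\beta$ of them. Let $y$ be a
point of the grid $\lceil\delta^6N/2\rceil\Z^3$ nearest to $z$. For each grid point, sample its
branch given $\gamma$ by Wilson's algorithm. By \eqref{e:hit}, except with probability $C\delta^c$,
the branch $\Gamma_y$ joins $\gamma$ by the time it leaves $B(y,2\delta N)$. In that case the path
$\Gamma_y-y$ satisfies $\xi_{\epsilon'N/2}\le\xi_{2\delta N}+\delta N^\beta$, and hence
\[
\xi_{2\delta N}>\delta N^\beta\qquad\text{or}\qquad\xi_{\epsilon'N/2}\le2\delta N^\beta .
\]
For a fixed grid point, the probability of this decays faster than any power of $\delta$, by (B)
and $\beta>1$. There are only $O(\delta^{-18})$ grid points in $B(3N)$.
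\end{proof}

\section{Preliminary estimates}\label{s:prelim}

In this section we compare $\gamma$ seen from a distant point with $\gamma$ seen from the origin.

\subsection{Re-rooting}

With $S'$ an independent SRW from $0$, define
\[
Z_{R,N}=P\big(S'[1,T_N)\cap\gamma^R=\emptyset\mid\gamma\big),\qquad
Y_R=P\big(S'[1,T_R)\cap\gamma[0,\xi_R]=\emptyset\mid\gamma\big).
\]
The variable $Z_{R,N}$ is a function of $\gamma^R$; it increases with $R$ and decreases with $N$.
Moreover $Z_{1,R}$ is $R$-local, $Z_{1,R}\le Y_R$, and $EY_R\le CR^{\beta-2}$ by (A). Below we set
$g(\omega^R)=0$ if $\omega$ misses $B(R)$.

\begin{lem}\label{l:reroot}
Let $g\ge0$ be a measurable function on paths, and let $R=1$ or $R\ge8$. For $|x|\ge4R$ and
$N\ge4R$,
\begin{align}
E\big[g((\gamma-x)^R);\ \gamma\cap B(x,R/2)\ne\emptyset\big]
&\le CR|x|^{-1}\,E\big[g(\gamma^R)Z_{R,|x|/2}\big],\label{e:up}\\
E\sum_{x\in B(N)}g((\gamma-x)^R)&\ge cRN^2\,E\big[g(\gamma^R)Z_{R,N}\big],\label{e:low}\\
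E\sum_{i<\xi_{2N}}g(\theta_i\gamma)&\ge cN^2\,E\big[g(\gamma)Z_{1,N}\big].\label{e:lowtime}
\end{align}
\end{lem}

\begin{proof}
The path $\gamma-x$ has the law of $\Gamma_u$ with $u=-x$. Let $\omega$ be a possible value of
$\gamma^R$, and let $u\notin B(R)$. We claim that
\[
P^u\big(S\text{ reaches }B(R/2)\text{ no later than }\omega,\text{ and hits }\omega
\text{ first at }\omega(0)\big)\asymp R\,G_{\omega^c}(0,u)\,H_\omega(0).
\]
For $R=1$ the two sides are equal, by time reversal. For $R\ge8$, apply the Markov property at the
entrance point $z$ of $B(R/2)$, where $H_\omega(z)\asymp H_\omega(0)$ and
$G_{\omega^c}(z,0)\asymp1/R$. The claim and \eqref{e:wilson} give
\begin{equation}\label{e:sandwich}
c\,P\big(\Gamma_u\cap B(R/2)\ne\emptyset,\ \Gamma_u^R\in d\omega\big)
\le R\,G_{\omega^c}(0,u)\,P(\gamma^R\in d\omega)\le C\,P(\Gamma_u^R\in d\omega).
\end{equation}
Stopping the walk at $T_{|u|/2}$ shows that $G_{\omega^c}(0,u)\le C|u|^{-1}Z_{R,|u|/2}$, whence
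\eqref{e:up}.

The function $\psi(z)=(|z|-N/2)_+^2$ has discrete Laplacian at most $1$ everywhere, and equal to
$0$ in $B(N/4)$. Optional stopping for $\psi(S)$ therefore gives
\[
\sum_{u\in B(N)\setminus B(N/4)}G_{B(N)\setminus\omega}(0,u)\ge\tfrac14N^2Z_{R,N}.
\]
Together with \eqref{e:sandwich}, this proves \eqref{e:low}. When $R=1$, the last sum counts only
walks from $u$ to $0$ that stay in $B(N)$. For these, $\Gamma_u$ reaches $0$ before it leaves
$B(u,2N)$, and \eqref{e:lowtime} follows.
\end{proof}

\subsection{Escape probabilities}

\begin{lem}\label{l:escape}
For $1\le R\le N$ we have $e(R,N):=EZ_{R,N}\asymp(R/N)^{2-\beta}$.
\end{lem}

\begin{proof}
\emph{Lower bound.} The Markov property at $T_R$ and the Harnack inequality give
\begin{equation}\label{e:split}
Z_{1,N}\le C\,Z_{1,R}\,Z_{R',N}\qquad\text{for }L_0R\le R'\le N.
\end{equation}
By Lemma \ref{l:decouple}(i), $e(1,N)\le CE[Y_RZ_{L_0R,N}]\le CR^{\beta-2}e(L_0R,N)$. On the other
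hand, given $S[0,T_{4N}]$, with probability at least $c$ the walk never returns to $B(N)$, and then
$\gamma\cap B(N)\subset\gamma_{4N}$. So $e(1,N)\ge cN^{\beta-2}$ by (A). This proves the bound for
radii at least $L_0$, and monotonicity gives it for the others.

\emph{Upper bound.} Let $L\ge2$, $R\ge8$ and $F=\{|\gamma^R\cap B(2R)|\le\delta R^\beta\}$. On $F$,
either $\sigma_R>\xi_{LR}$, or $\gamma[0,\xi_{LR}]$ travels distance $R$ from a point of $B(R)$ in
at most $\delta R^\beta$ steps. By Lemma \ref{l:equi} we can choose $\delta=\delta(L)$ so that the
second event has probability at most $1/L$ for all $R$. Lemma \ref{l:decouple} then gives
$P(F\mid\gamma^{L_0LR})\le C/L$, so that
\begin{equation}\label{e:thin}
E[Z_{R,N};F]\le CL^{-1}e(L_0LR,N).
\end{equation}
For $R\le N/4$, we get from \eqref{e:low}, Markov's inequality and \eqref{e:mass} that
\[
cRN^2E[Z_{R,N};F^c]\le\sum_{x\in B(N)}P\big(|\gamma\cap B(x,2R)|>\delta R^\beta\big)
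\le C\delta^{-1}R^{3-\beta}N^\beta .
\]
For fixed $N$, let $A=\sup_{R\ge8}(N/R)^{2-\beta}e(R,N)$. This is finite, and the terms with
$R>N/4$ are at most $4$. The last two displays give $A\le4+C/\delta(L)+CL^{1-\beta}A$. Since
$\beta>1$, a large universal $L$ yields $A\le C$. Monotonicity takes care of $R<8$.
\end{proof}

Call $x\in\Z^3$ \textbf{$(R,\delta)$-thin} if $\gamma$ meets $B(x,R/2)$ but
$|\gamma\cap B(x,2R)|\le\delta R^\beta$.

\begin{cor}\label{c:balls}
Let $8\le R\le N/4$.
\begin{itemize}
\item[\rm(i)] The expected number of $x\in B(N)$ with $\gamma\cap B(x,R)\ne\emptyset$ is comparable
to $R^{3-\beta}N^\beta$.
\item[\rm(ii)] For each $\epsilon>0$ there is $\delta>0$, independent of $R$ and $N$, such that the
expected number of $(R,\delta)$-thin points in $B(N)$ is at most
$\epsilon R^{3-\beta}N^\beta+CR^3$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), take $g=1$ in \eqref{e:low} and, with radius $2R$, in \eqref{e:up}. For (ii),
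\eqref{e:up} and \eqref{e:thin} show that a point with $|x|\ge4R$ is $(R,\delta(L))$-thin with
probability at most $CL^{1-\beta}(R/|x|)^{3-\beta}$.
\end{proof}

\subsection{Rare patterns}

We measure the frequency of an $R$-local function $g$ on a large scale $N$, and on its own scale,
by
\[
\Phi_N(g)=N^{-\beta}E\sum_{i:\,\gamma(i)\in B(N)}g(\theta_i\gamma),\qquad
\Psi_R(g)=R^{-\beta}E\sum_{i<\xi_{2R}}g(\theta_i\gamma).
\]
From now on we often work along a sequence of parameters and omit its index.

\begin{prop}\label{p:rare}
Consider a sequence of triples $(R,N,g)$ such that $R\to\infty$, $N/R\to\infty$, and $g$ is
$R$-local with values in $[0,1]$. Then $\Phi_N(g)\to0$ if and only if $\Psi_R(g)\to0$.
\end{prop}

\begin{proof}
\emph{Suppose that $\Psi_R(g)\to0$.} Fix $L\ge2$ and put $R'=L_0LR$. The variable
$W=g(\gamma)Z_{1,R}$ is an $R$-local function of $\gamma$. Let $W'$ be the same function of
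$\gamma[0,\xi_{LR}]$. Then $|W-W'|\le Y_R\one\{\sigma_R>\xi_{LR}\}$. Lemma
\ref{l:decouple}(i),(ii) and \eqref{e:lowtime} give
\[
E[W\mid\gamma^{R'}]\le C\,EW+CL^{-1}EY_R\le CR^{\beta-2}\big(\Psi_R(g)+L^{-1}\big).
\]
Now use \eqref{e:up} with radius $1$, then \eqref{e:split} and Lemma \ref{l:escape}. For
$|x|\ge2R'$ we obtain
\[
E\,g((\gamma-x)^1)\le C|x|^{-1}E\big[WZ_{R',|x|/2}\big]
\le C|x|^{\beta-3}L^{2-\beta}\big(\Psi_R(g)+L^{-1}\big).
\]
Sum over $x\in B(N)$, using \eqref{e:mass} for $|x|<2R'$. This gives
$\limsup\Phi_N(g)\le CL^{1-\beta}$, and $L$ is arbitrary.

\medskip

\emph{Suppose that $\Psi_R(g)$ is bounded away from $0$ along a subsequence.} We show that
$\Phi_N(g)$ is too. By (B), there is $\epsilon>0$ such that
$\sum_{i<\xi_{2R}}g(\theta_i\gamma)\ge2\epsilon R^\beta$ with probability at least $2\epsilon$.
Below, $c'$ denotes positive constants that may depend on $\epsilon$. By \eqref{e:sigma}, there is
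$\kappa=\kappa(\epsilon)\in(0,1)$ such that, with $r=\kappa R$, the event
\[
F=\Big\{\sum_{i\ge\sigma_r:\ \gamma(i)\in B(2R)}g(\theta_i\gamma)\ge\epsilon R^\beta\Big\}
\]
has probability at least $\epsilon$. This event is $3R$-local and is determined by $\gamma^r$. It
suffices to prove that, eventually,
\begin{equation}\label{e:insert}
E[Z_{r,N};F]\ge c'(R/N)^{2-\beta}.
\end{equation}
Indeed, by \eqref{e:low} there are then on average at least $c'R^{3-\beta}N^\beta$ points
$x\in B(N/2)$ for which $\sum_{i:\gamma(i)\in B(x,2R)}g(\theta_i\gamma)\ge\epsilon R^\beta$. Each
$i$ is counted for at most $CR^3$ points $x$, so $\Phi_N(g)\ge c'$.

To prove \eqref{e:insert}, we take a walk that avoids the far part of $\gamma$ and reroute its
beginning through a thin tube. Approximate $F$ by an event of $\gamma[0,\xi_{3L_1R}]$, as $W$ was
approximated by $W'$. With $R_1=3L_0L_1R$ and $L_1=L_1(\epsilon)$ large, Lemma \ref{l:decouple}
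gives
\[
P(F\mid\gamma^{R_1})\ge c\epsilon-C/L_1\ge c\epsilon/2 .
\]
Let $L\ge2$ and $\tau\in(0,1)$, and put $R_2=LR_1$ and $R_3=L_0R_2$. For $j=1,3$ let
$A_j=\{S'[1,T_N)\cap\gamma^{R_j}=\emptyset\}$, so that $A_1\subset A_3$. Let $z$ be the position of
$S'$ at its last visit to $B(R_2)$ before $T_N$, and let $V_z$ be the set of lattice points within
distance $\tau R$ of the segment $[0,z]$. Consider
\[
F^*=F\cap A_1\cap\{\sigma_{R_1}<\xi_{R_2}\}\cap\{\gamma^r\cap V_z=\emptyset\}.
\]
Both $A_3$ and $z$ are determined by $S'$ and $\gamma^{R_3}$. So Lemma \ref{l:decouple}(ii),(iii)
and Lemma \ref{l:escape} give
\[
P(F^*)\ge c\epsilon\,e(R_1,N)-C(L^{-1}+p)\,e(R_3,N)
\ge\big(c\epsilon-CL^{1-\beta}-CLp\big)(R_1/N)^{2-\beta},
\]
where $p=\max_{y\in B(R_2)}P(S\text{ hits }V_y\setminus B(r/2))$. Segments are polar for Brownian
motion in $\R^3$, so by the invariance principle $\limsup p$ tends to $0$ with $\tau$. Choosing $L$
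large and then $\tau$ small, we get $P(F^*)\ge c'(R/N)^{2-\beta}$.

On $F^*$ we have $\gamma\setminus\gamma^{R_1}\subset B(R_2)$. Hence the part of $S'[0,T_N)$ after
its last visit to $B(R_2)$ avoids all of $\gamma$. Fix $\gamma$, $z$ and this final part. The
possible initial parts are paths from $0$ to $z$, of total SRW weight at most
$G_{\Z^3}(0,z)\le C/R$. Replace them by the paths from $0$ to $z$ inside $V_z$, whose total weight
is $G_{V_z}(0,z)\ge c'/R$ by the Harnack inequality along the tube. All the resulting walks avoid
$\gamma^r$, and each of them determines $z$ and the final part. Thus
$E[Z_{r,N};F]\ge c'P(F^*)$, which proves \eqref{e:insert}.
\end{proof}

\section{Proof of the key estimate}\label{s:key}

Here is the precise form of \eqref{KEY}.

\begin{prop}\label{p:lln}
Consider a sequence of triples $(r,N,h)$ such that $r\ge1$, $N/r\to\infty$, and $h$ is $r$-local
with values in $[0,1]$. There are constants $m=m(r,N,h)\in[0,1]$ such that, for every test function
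$\phi$,
\[
N^{-\beta}\,E\Big|\sum_{i\ge0}\phi(\gamma(i)/N)\big(h(\theta_i\gamma)-m\big)\Big|\longrightarrow0 .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: a scale on which the running average is constant.}
For $i\in\Z$, let $v_i=h(\theta_i\gamma)$ if $i\ge0$ and $\gamma(i)\in B(2N)$, and $v_i=0$
otherwise. Put
\[
a_\ell(i)=\frac1\ell\sum_{j=0}^{\ell-1}v_{i+j},\qquad
\Delta_\ell=\sum_{i\in\Z}\big(a_\ell(i+\ell)-a_\ell(i)\big)^2 .
\]
Since $a_{2\ell}(i)=\frac12(a_\ell(i)+a_\ell(i+\ell))$, the parallelogram law gives
$\Delta_\ell=4\|a_\ell\|_2^2-4\|a_{2\ell}\|_2^2$. Hence, by \eqref{e:mass},
\[
\sum_{\ell=1,2,4,\dots}E\Delta_\ell\le4E\|v\|_2^2\le CN^\beta .
\]
At least $c\log(N/r)$ of these $\ell$ satisfy $r^{2/3}N^{1/3}\le\ell^{1/\beta}\le r^{1/3}N^{2/3}$.
We can therefore choose $\ell$ so that, with $R=\ell^{1/\beta}$,
\begin{equation}\label{e:scale}
R/r\to\infty,\qquad N/R\to\infty,\qquad N^{-\beta}E\Delta_\ell\to0 .
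\end{equation}
Define functions on paths by
\[
a(\omega)=\frac1\ell\sum_{j=0}^{\ell-1}h(\theta_j\omega),\quad
b(\omega)=\frac1\ell\sum_{j=0}^{\ell-1}a(\theta_j\omega),\quad
d(\omega)=a(\theta_\ell\omega)-a(\omega),\quad
I_K(\omega)=\one\{\xi_{KR}(\omega)>2\ell\}.
\]
Then $b(\theta_1\omega)-b(\omega)=d(\omega)/\ell$. For $K\ge1$, the functions $I_K$, $bI_K$ and
$dI_K$ are $2KR$-local.

Fix $K$. Once $KR\le N$, we have $\Phi_N(d^2I_K)\le N^{-\beta}E\Delta_\ell$. So
$\Psi_{2KR}(d^2I_K)\to0$, by \eqref{e:scale} and Proposition \ref{p:rare}. Given $A$, the event
$\{\xi_{KR/2}>(A+2)\ell\}$ has probability close to $1$ if $K$ is large, by (B). On this event,
every $i\le A\ell$ satisfies $i<\xi_{4KR}$ and $I_K(\theta_i\gamma)=1$. It follows that
$\ell^{-1}\sum_{i\le A\ell}d(\theta_i\gamma)^2\to0$ in probability. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{e:frozen}
\max_{i\le A\ell}|b(\theta_i\gamma)-b(\gamma)|\to0\quad\text{in probability, for every fixed }A.
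\end{equation}

\textbf{Step 2: the constant is deterministic.}
Fix a large $K$ and let $y=(\lceil K^4R\rceil,0,0)$. Let $S'$ be a SRW from $y$, independent of
$\gamma$. Use it to construct $\Gamma_y$ by Wilson's algorithm, and let
$\Gamma'=\LE(S'[0,\infty))$. Thus $\Gamma'-y$ is an independent copy of $\gamma$.

Except with probability $C/K$, the path $\gamma$ avoids $B(y,K^3R)$, and Lemma \ref{l:stable}
applies to the balls of radii $2KR$, $K^2R$ and $K^3R$ around $y$. Then $\Gamma_y$ and $\Gamma'$
coincide up to their last visits to $B(y,2KR)$. Since $I_K$ and $bI_K$ are $2KR$-local, (B) gives
\begin{equation}\label{e:indep}
P\big(b(\Gamma_y-y)\ne b(\Gamma'-y)\big)\le C/K+P(\xi_{KR}\le2\ell)\le C/K .
\end{equation}

Next apply \eqref{e:hit} with $\delta^{-6}|y|$ in place of $N$. Except with probability
$C\delta^c$, the branch $\Gamma_y$ joins $\gamma$ at a point $\gamma(i)=\Gamma_y(j)$ within
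distance $C\delta^{-5}K^4R$ of $0$ and $y$. By \eqref{e:sigma}, the variables $i/\ell$ and $j/\ell$
are therefore tight. Now $\theta_i\gamma=\theta_j\Gamma_y$, and \eqref{e:frozen} holds for both
$\gamma$ and $\Gamma_y-y$. Hence $b(\gamma)-b(\Gamma_y-y)\to0$ in probability.

Combine this with \eqref{e:indep} and let $K\to\infty$. We see that the difference of two
independent copies of $b(\gamma)\in[0,1]$ tends to $0$ in probability. So the variance of
$b(\gamma)$ tends to $0$. We set $m=Eb(\gamma)$.

\medskip

\textbf{Step 3: back to scale $N$.}
By Step 2, \eqref{e:frozen} and (B), we have $\max_{i<\xi_{4KR}}|b(\theta_i\gamma)-m|\to0$ in
probability for every fixed $K$. Let $K\to\infty$ so slowly that this remains true and
$KR/N\to0$. By Lemma \ref{l:equi}, with probability tending to $1$ we have $I_K(\theta_i\gamma)=1$
for all $i<\xi_{4KR}$. Consider the $2KR$-local function
\[
g=1-I_K+I_K|b-m|,\qquad\text{which satisfies}\quad |b-m|\le g\le1 .
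\]
Since $\xi_{4KR}/(KR)^\beta$ is uniformly integrable, $\Psi_{2KR}(g)\to0$. Proposition
\ref{p:rare} gives $\Phi_N(g)\to0$. This proves the proposition with $b$ in place of $h$.

It remains to undo the averaging. Put $\phi_i=\phi(\gamma(i)/N)$ for $i\ge0$ and $\phi_i=0$ for
$i<0$. As $b$ is a convex combination of the functions $h\circ\theta_j$ with $0\le j<2\ell$,
\[
\Big|\sum_{i\ge0}\phi_i\big(h(\theta_i\gamma)-b(\theta_i\gamma)\big)\Big|
\le\max_{j<2\ell}\sum_{i\in\Z}|\phi_i-\phi_{i+j}|
=2\max_{j<2\ell}\sum_{i\in\Z}(\phi_i-\phi_{i+j})_+ .
\]
A term of the last sum vanishes unless $i\ge0$ and $\gamma(i)\in B(N)$. In that case it is at most
$C_\phi(g(\theta_i\gamma)+KR/N)$. By \eqref{e:mass}, the right side has expectation $o(N^\beta)$.
\end{proof}

\section{Approximation of the occupation measure}\label{s:approx}

For a closed set $A\subset\R^3$, a test function $\phi$ and $s>0$, write
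\[
\nu_s(A,\phi)=s^{\beta-3}\int_{A+s\D}\phi(x)\,dx,\qquad
\mu^\infty_N(\phi)=N^{-\beta}\sum_{x\in\gamma}\phi(x/N).
\]
We need Kneser's inequality \cite{Kne}: for compact $A$ and $t\in(0,1)$,
\begin{equation}\label{e:kneser}
\Vol(A+ts\D)\ge t^3\,\Vol(A+s\D).
\end{equation}
(For finite $A$, contract each Voronoi cell towards its centre by the factor $t$. The general case
follows by exhaustion.) It implies that $\nu_s(\cdot,\phi)$ is continuous for the Hausdorff metric.

\begin{prop}\label{p:mink}
There are constants $k(N,s)\in[c,C]$ such that, for every test function $\phi$,
\[
E\big|\nu_s(N^{-1}\gamma,\phi)-k(N,s)\,\mu^\infty_N(\phi)\big|\to0
\qquad\text{as }s\to0\text{ and }sN\to\infty .
\]
\end{prop}

\begin{proof}
Fix a test function $\phi_0$ equal to $1$ on $\frac12\D$, and set
$k(N,s)=E\nu_s(N^{-1}\gamma,\phi_0)/E\mu_N^\infty(\phi_0)$. For small $s$ and large $sN$, both
expectations are comparable to $1$, by Corollary \ref{c:balls}(i), (B) and \eqref{e:mass}.

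Put $r=sN$ and $n(x)=|\gamma\cap B(x,r)|$ for $x\in\R^3$. Then
\begin{equation}\label{e:nu}
\nu_s(N^{-1}\gamma,\phi)=r^{\beta-3}N^{-\beta}\int_{N\D}\one\{n(x)>0\}\,\phi(x/N)\,dx .
\end{equation}
Fix a small $\kappa>0$, and take $\delta$ from Corollary \ref{c:balls}(ii) with
$\epsilon=\kappa^4$. Put $R=\kappa r$ and $\ell=\lfloor\delta R^\beta\rfloor$. We share the mass of
each $x$ among the last $\ell$ visits of $\gamma$ to $B(x,r)$. That is, we use the $2r$-local
function
\[
h(\omega)=\frac{\Vol\{x\in r\D:\ |\omega\cap B(x,r)|\le\ell\}}{\Vol(r\D)} .
\]
By Fubini's theorem, for small $s$,
\begin{equation}\label{e:share}
\frac{\Vol(r\D)}\ell\sum_{i\ge0}\phi(\gamma(i)/N)\,h(\theta_i\gamma)
=\int_{N\D}\Big(\frac{n(x)}\ell\wedge1\Big)\big(\phi(x/N)+O_\phi(s)\big)\,dx .
\end{equation}

We compare the integrals in \eqref{e:nu} and \eqref{e:share}. The volume $V$ of
$(\gamma\cap B(2N))+r\D$ has mean at most $Cr^{3-\beta}N^\beta$. Let
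$\mathcal X=\{x\in N\D:0<n(x)<\ell\}$. By \eqref{e:kneser}, the points of $\mathcal X$ at distance
at least $r-4R$ from $\gamma$ have volume at most $12\kappa V$. Any other $x\in\mathcal X$
satisfies $B(z,4R)\subset B(x,r)$ for some $z\in\gamma$. Then all points of $B(z,R/2)$ are
$(R,\delta)$-thin, so $B(x,r)$ contains at least $cR^3$ thin points. The volume of such $x$ is
thus at most $C\kappa^{-3}$ times the number of thin points in $B(2N)$. Altogether
\[
E\Vol(\mathcal X)\le C(\kappa+s^\beta)\,r^{3-\beta}N^\beta,
\]
and the two integrals differ by at most $C_\phi(\Vol(\mathcal X)+sV)$.

Now apply Proposition \ref{p:lln} to $h$. For fixed $\kappa$ the factor
$r^{\beta-3}\Vol(r\D)/\ell$ is bounded. Calling $k'$ its product with $m$, we obtain
\[
\limsup E\big|\nu_s(N^{-1}\gamma,\phi)-k'\mu_N^\infty(\phi)\big|\le C_\phi\kappa .
\]
The case $\phi=\phi_0$ shows that $\limsup|k'-k(N,s)|\le C\kappa$. Since $\kappa$ is arbitrary,
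the proof is complete.
\end{proof}

The next lemma will exclude atoms.

\begin{lem}\label{l:atoms}
Let $\epsilon>0$. As $R\to\infty$ and $N/R\to\infty$, the probability that
$|\gamma\cap B(x,R/2)|\ge3\epsilon N^\beta$ for some $x\in B(N)$ tends to $0$.
\end{lem}

\begin{proof}
The function $g=\one\{\sigma_R\ge\epsilon N^\beta\}$ is $R$-local. By (B) and \eqref{e:sigma},
\[
\Psi_R(g)\le R^{-\beta}E[\xi_{2R};\,\sigma_{3R}\ge\epsilon N^\beta]\to0 .
\]
So $\Phi_{2N}(g)\to0$ by Proposition \ref{p:rare}. On the event in question,
$g(\theta_i\gamma)=1$ at the first $\lceil\epsilon N^\beta\rceil$ visits to $B(x,R/2)$, and we
conclude by Markov's inequality.
\end{proof}

\section{Convergence in the natural parametrization}\label{s:conv}

\subsection{Subsequential limits}

\begin{prop}\label{p:sub}
The curves $\eta_N$ are tight for $\rho$ as $N\to\infty$. Let $\zeta$ be a subsequential limit, let
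$\widehat\zeta$ be its range, and let $\mu_\zeta$ be the image of Lebesgue measure under $\zeta$.
Then $(\cK_N,\mu_N)\to(\widehat\zeta,\mu_\zeta)$ in law along the subsequence, $\widehat\zeta$ has
the law of $\cK$, and almost surely $\mu_\zeta(\partial\D)=0$ and $\zeta$ is injective.
\end{prop}

\begin{proof}
The durations are tight in $(0,\infty)$ by (B). For $t<1$, Lemmas \ref{l:equi} and
\ref{l:stable}(ii) control the modulus of continuity of $\eta_N$ until it leaves $t\D$. The rest of
$\gamma_N$ lies in $S[T_{tN},T_N]$, whose diameter divided by $N$ is small in probability when $t$
is close to $1$. Tightness follows from the Arzel\`a--Ascoli theorem. The range and the occupation
measure depend continuously on the curve, which gives the joint convergence.

Along a further subsequence, $N/N'\to1$ with $N'=\lambda2^n$ and $\lambda\in[1,2]$ fixed. By Lemma
\ref{l:stable}, for each $t<1$ the paths $\gamma_N$ and $\gamma_{N'}$ coincide until they leave
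$B(tN)$, with probability tending to $1$. Their remaining parts are small, as above. So
$\widehat\zeta$ has the law of $\cK$ by (F).

By (C), $E\mu_N(\overline\D\setminus t\D)\le C(1-t)+o(1)$, and so $\mu_\zeta(\partial\D)=0$. By
Lemmas \ref{l:atoms} and \ref{l:stable}(ii), $\mu_\zeta$ has no atom in $\D$ either. Hence $\zeta$
is not constant on any interval. By (E), almost surely $\zeta(t_1)=\zeta(t_2)$ only if $\zeta$ is
constant on $[t_1,t_2]$. Thus $\zeta$ is injective.
\end{proof}

\subsection{Uniqueness up to a constant}

\begin{prop}\label{p:unique}
For any subsequential limit $\zeta$, the measure $\mu_\zeta$ is a measurable function of
$\widehat\zeta$. Any other subsequential limit has the law of $\zeta(a\,\cdot)$ for some constant
$a\in(0,\infty)$.
\end{prop}

\begin{proof}
Let $s$ range over the numbers $1/j$, with $j$ a large integer. Passing to a further subsequence,
assume that $k(N,s)\to k(s)\in[c,C]$ for each $s$. Let $\phi$ be a test function. For small $s$,
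the variable in Proposition \ref{p:mink} is a $tN$-local function of $\gamma$, with $t<1$ depending
only on $\phi$. Use Lemma \ref{l:stable}(ii) to pass to $\gamma_N$, and let $N\to\infty$. Since
$\nu_s(\cdot,\phi)$ is continuous, we obtain
\begin{equation}\label{e:limit}
\nu_s(\widehat\zeta,\phi)/k(s)\longrightarrow\mu_\zeta(\phi)\quad\text{in probability as }s\to0 .
\end{equation}
As $\mu_\zeta(\partial\D)=0$, countably many test functions determine $\mu_\zeta$. This proves the
first claim.

Let $\zeta'$ be another subsequential limit, with constants $k'(s)$. The two ranges have the same
law, so we can couple the curves to have the same range. Let $a$ be a limit point of $k'(s)/k(s)$
as $s\to0$. By \eqref{e:limit}, $\mu_\zeta=a\mu_{\zeta'}$ almost surely. An injective curve from
$0$ is determined by its range and its occupation measure, so $\zeta'=\zeta(a\,\cdot)$.
\end{proof}

\subsection{The infinite walk and the end of the proof}

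\begin{proof}[Proof of Theorems \ref{t:measure}--\ref{t:infinite}]
By (C) and dominated convergence, the mean duration of $\eta_{2^n}$ converges. The durations are
uniformly integrable by (B). So Proposition \ref{p:unique} shows that $\eta_{2^n}$ converges in
law, to a curve that we call $\eta$.

Extend curves of finite duration to $[0,\infty)$ by their final value, and put
$(\cS_\lambda\zeta)(t)=\lambda\zeta(\lambda^{-\beta}t)$. Thus
$\eta^\infty_{N/\lambda}=\cS_\lambda\eta^\infty_N$. By Lemma \ref{l:stable}(i), for large $K$ the
curves $\eta^\infty_{N/K}$ and $\cS_K\eta_N$ agree with high probability until they leave
$\sqrt K\,\D$. This takes a long time by (B), and hence
\begin{equation}\label{e:zoom}
\lim_{K\to\infty}\ \sup_{N\ge K}\ E\chi\big(\eta^\infty_{N/K},\cS_K\eta_N\big)=0 .
\end{equation}
The space of all continuous curves on $[0,\infty)$ is complete and separable for $\chi$. Taking
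$K$ and $N$ to be powers of $2$ in \eqref{e:zoom}, we see that the laws of $\eta^\infty_{2^n}$ form
a Cauchy sequence for the Prokhorov metric. Their limit $\eta^\infty$ is also the limit in law of
$\cS_{2^k}\eta$ as $k\to\infty$. It tends to infinity by \eqref{e:sigma}.

Any sequence of reals tending to infinity has a subsequence $N_j=\lambda_j2^{n_j}$ such that
$n_j\in\mathbb N$, $\lambda_j\to\lambda\in[1,2]$, and $\eta_{N_j}\to\eta(a\,\cdot)$ in law for some
$a$. For every fixed integer $k\ge0$ we have $\eta^\infty_{N_j/2^k}\to\cS_{1/\lambda}\eta^\infty$
in law. Letting $j\to\infty$ and then $K=2^k\to\infty$ in \eqref{e:zoom} gives the case $p=1$ of
\[
\cS_{\lambda^{-p}}\,\eta^\infty\overset d=\eta^\infty(a^p\,\cdot),\qquad p=1,2,\dots,
\]
and the other cases follow by iteration. By (B), the exit times from $\D$ of the curves on the left
are tight in $(0,\infty)$. This forces $a=1$. Therefore $\eta_{N_j}\to\eta$ and
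$\eta^\infty_{N_j}\to\cS_{1/\lambda}\eta^\infty\overset d=\eta^\infty$ in law.

We have shown that $\eta_N\to\eta$ and $\eta^\infty_N\to\eta^\infty$ along all real $N$. The second
statement is Theorem \ref{t:infinite}. Propositions \ref{p:sub} and \ref{p:unique} give Theorem
\ref{t:measure}, with $(\cK,\mu)=(\widehat\eta,\mu_\eta)$. Finally, $\eta$ is a homeomorphism onto
$\cK$ that maps Lebesgue measure to $\mu$. So $\mu$ has support $\cK$ and $\mu(\cK_{\eta(t)})=t$,
which gives Theorems \ref{t:support} and \ref{t:main}.
\end{proof}

\begin{rem}
The proof shows that $\cS_\lambda\eta^\infty\overset d=\eta^\infty$ for all $\lambda>0$. The exit
time of $\eta^\infty$ from $(-r,r)^3$ is monotone in $r$, so by scaling it is almost surely
continuous at each fixed $r$. Hence the curves $\eta_N^\infty$ stopped on leaving such a cube also
converge for $\rho$. This is the form of Theorem \ref{t:infinite} treated in the last section of
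\cite{LS}.
\end{rem}

\section{The reference scaling factor}\label{s:factor}

It remains to compare $f_N$ with $N^\beta$. Write $p_N(x)=P(x\in\gamma_N)$. We know that local
averages of $N^{3-\beta}p_N$ converge, so we only need a continuity estimate. As in the
corresponding lemma of \cite{LS}, we move the domain instead of the point.

\begin{lem}\label{l:cont}
Let $\delta\le1/100$ and let $N$ be large. If $|x|,|x'|\in[N/3,2N/3]$ and $|x-x'|\le\delta^3N$,
then $|p_N(x)-p_N(x')|\le C\delta N^{\beta-3}$.
\end{lem}

\begin{proof}
We may assume $\delta^3N\ge1$. Put $u=-x$ and $D=B(u,N)$, and define $u'$ and $D'$ in the same way.
Let $R=N/(16L_0)$. By Wilson's algorithm in $D$ and time reversal, $p_N(x)$ is the mean of
$G_{D\setminus\omega}(0,u)$ over $\omega=\LE(S[0,\tau_D])$. Decompose according to
$\alpha=\omega[0,\xi_R]$. By \eqref{e:weight},
\[
p_N(x)=\sum_\alpha w_D(\alpha)\,E^{\alpha_*}[J],\qquad
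J=\one\{S[1,\tau_D]\cap\alpha=\emptyset\}\;G_{D\setminus(\alpha\cup\LE(S[0,\tau_D]))}(0,u).
\]
The same formula holds for $x'$, with $D'$, $u'$ and a variable $J'$.

If $U$ is disjoint from $\alpha$ and $|v|\ge N/8$, then $G_U(0,v)\le CY_R(\alpha)/N$. So $J$ and
$J'$ are at most $C\bar J$, where
\[
\bar J=\one\{S[1,T_{N/8}]\cap\alpha=\emptyset\}\,\frac{Y_R(\alpha)}N,\qquad\text{and}\qquad
\sum_\alpha w_{\Z^3}(\alpha)E^{\alpha_*}[\bar J]\le\frac CN\,EY_R\le CN^{\beta-3}.
\]
By \eqref{e:loops} with $U'=D\cup D'$, and gambler's ruin,
$w_{D'}(\alpha)=(1+O(\delta^3))w_D(\alpha)$. It is therefore enough to show that
$E^{\alpha_*}|J-J'|\le C\delta\,E^{\alpha_*}[\bar J]$.

Let $D_j=B(u,(1-\delta^j)N)$, so that $B(N/4)\subset D_1\subset D_2\subset D_3\subset D\cap D'$.
Condition on $S[0,T_{N/8}]$. Except with probability $C\delta$, the walk stopped on leaving
$D\cup D'$ avoids $B(u,\delta N)$, does not visit $D_1$ after leaving $D_2$, and does not visit
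$D_2$ after leaving $D_3$. On this event the indicators in $J$ and $J'$ agree. Moreover, by Lemma
\ref{l:stable}, the set $U=D_1\setminus(\alpha\cup\LE(S[0,\tau_D]))$ is unchanged if $\tau_D$ is
replaced by $\tau_{D'}$.

A walk started outside $D_1$ makes on average at most $C\delta/N$ visits to $\{u,u'\}$ before it
leaves $D\cup D'$. So the Green's functions in $J$ and $J'$ are within $C\delta Y_R(\alpha)/N$ of
$G_U(0,u)$ and $G_U(0,u')$ respectively. Finally, $G_U(0,\cdot)$ is harmonic in $B(u,\delta N)$,
and the difference estimate gives $|G_U(0,u)-G_U(0,u')|\le C\delta^2Y_R(\alpha)/N$. Thus
$|J-J'|\le C\delta\bar J$ on the event above, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:factor}]
Let $\phi$ be a test function with integral $1$, supported within distance $\delta^3/2$ of
$(1/2,0,0)$. By Lemma \ref{l:cont} and (C),
\[
E\mu_N(\phi)=N^{-\beta}\sum_x\phi(x/N)\,p_N(x)=f_N/N^\beta+O(\delta)+o(1).
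\]
The left side converges, by Theorem \ref{t:measure} and (B). Since $\delta$ is arbitrary,
$f_N/N^\beta$ converges. Its limit along $N=2^n$ is positive and finite by (C).
\end{proof}

\end{document}
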